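# The Exact Number of Views in Tomography with Unknown Directions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The projections of an object satisfy consistency conditions that can reveal the directions along which they were taken. In the plane, seven projections have been known to be enough since 1988. In this paper, we determine the minimal number, for the Radon transform in every dimension $n$, with and without unknown detector shifts. For a generic object and generic directions, $P$ projections determine the directions up to an orthogonal transformation as soon as $2P>M$, where $M$ is an explicit combination of three binomial coefficients. At $2P=M$, a finite ambiguity remains on an open set. Below this value, the ambiguity is continuous and the Cramér–Rao lower bound is infinite. With unknown shifts, the minimal number is 6 in the plane and 25 in space. Without shifts, it is 5 and 16. The proof treats the moments of the projections as points on a variety of codimension two and controls the deformations of this variety along hypersurfaces.

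## I. Introduction

Tomographic reconstruction normally assumes that the acquisition geometry is known. This assumption fails when the specimen moves, or when copies of it are imaged in uncontrolled poses. The directions, and often the detector offsets, must then be inferred from the projections themselves. The same question arises in any dimension when a distribution is observed through one-dimensional marginals along unknown axes.

The available information is described by the Helgason–Ludwig conditions [1], [2]: the $k$th moment of a projection is a form of degree $k$ in its direction. Each new view brings new constraints, but also new unknowns. The basic question is how many views are needed before the directions are uniquely determined.

In this paper, we answer this question exactly for generic data. A count of equations suggests a threshold, but leaves two difficulties. The equations could be dependent, and the nonlinear system could have solutions far from the true one. We resolve both with a single estimate, Proposition 2.

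### A. State of the Art

Goncharov used moments to show that the directions of a planar object can be recovered from seven or more projections [3]. Basu and Bresler gave uniqueness conditions for unknown angles and shifts [4] and derived bounds on the variance of their estimators [5]. Lamberg and Ylinen obtained uniqueness under explicit asymmetry conditions by algebraic geometry [6]. Further work addresses algorithms for many noisy views [7], [8] and statistical formulations [9]. We are not aware of a proof that six shifted views suffice in the plane, or of a sharp count for the Radon transform in any dimension above two. The planar value without shifts, five, also follows from Bézout's theorem for the first two moments, and we make no claim of novelty for it.

Our method borrows three ideas. The first is to study varieties through general points by means of their normal bundles [10], [11]. The second is to differentiate with respect to those points, as in the theory of defective secant varieties [12]. The third is that two generic solutions share a linear dependency among their constraints, as with equilibrium stresses in global rigidity [13].

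### B. Roadmap

Section II states the problem and the main theorem, and reduces both to finitely many moments. Section III treats the linearized problem and the cases of ambiguity. Section IV proves uniqueness. The technical proofs are collected in the Appendix.

## II. The Recovery Problem at a Glance

### A. Notations

We fix $n\ge2$. We set $s=1$ if there are no shifts and $s=2$ if the shifts are unknown. The space of complex forms of degree $k$ in $n$ variables is $V_k$. Its dimension is $N_k=\binom{k+n-1}{n-1}$, with $N_k=0$ for $k<0$. We define

$$K=n+s,\qquad V=\bigoplus_{k=s}^{K}V_k,\qquad \rho=\binom n2,$$

$$M=\dim V-\rho=\binom{2n+s}{n}-\binom{n+s-1}{n}-\binom n2,\qquad P_*=\Big\lfloor \frac M2\Big\rfloor+1. \tag{1}$$

We write $q(x)=x_1^2+\dots+x_n^2$ and $S=\{x\in\mathbb C^n:q(x)=1\}$. An element $F=(F_s,\dots,F_K)$ of $V$ is viewed as a map from $S$ to $\mathbb C^{n+1}$.

A property is *generic* if it holds outside a proper algebraic subset. Real points are Zariski dense in $V\times S^P$, so generic properties hold for almost all real parameters. We use the standard theorems on fiber dimensions, generic smoothness, and Bertini's theorem [14], [15].

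### B. The Recovery Problem

An *object* is a real function $f\in C_c^\infty(\mathbb R^n)$ with $\int f=1$. Its projection along a unit vector $v$ is $\mathcal R_vf(t)=\int_{x\cdot v=t}f$. We observe

$$g_p(t)=\mathcal R_{u_p}f(t-\tau_p),\qquad p=1,\dots,P,$$

where $f$ and $u=(u_1,\dots,u_P)$ are unknown. The shifts $\tau_p$ are zero if $s=1$ and unknown if $s=2$.

A tuple $u'$ is *compatible* if some object produces the same data along $u'$, with suitable shifts when $s=2$. Two tuples are *equivalent* if they differ by an orthogonal matrix. The directions are *identifiable* if every compatible tuple is equivalent to $u$.

The moment forms of $f$ are

$$F_k(v)=\int\big((x-x_f)\cdot v\big)^kf(x)\,\mathrm dx,$$

where $x_f=0$ if $s=1$ and $x_f$ is the centroid of $f$ if $s=2$. Every real $F\in V$ arises in this way. Genericity refers to the pair $(F,u)$ only, so the moments of order above $K$ are unrestricted.

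**Theorem 1.** *Let $P\ge2$.*

1. *If $2P>M$, then the directions are identifiable for generic $(F,u)$.*
2. *If $2P=M$, then a generic $(F,u)$ admits finitely many inequivalent compatible tuples. There are at least two on a nonempty open set of real pairs $(F,u)$.*
3. *If $2P<M$, then a generic $(F,u)$ admits a continuum of inequivalent compatible tuples.*

The minimal number of views is therefore $P_*$, which grows like $2^{s-1}4^n/\sqrt{\pi n}$.

**Table I.** Minimal number of views.

| Dimension $n$ | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|
| No shifts | 5 | 16 | 60 | 226 | 851 |
| Unknown shifts | 6 | 25 | 100 | 389 | 1491 |

Part 1 uses only moments up to order $K$, so it also applies to measures for which these exist. In Parts 2 and 3, the competing object may change sign. Adding a common radial function to both objects, after centering if $s=2$, and renormalizing gives nonnegative examples.

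### C. Reduction to Moments

Let $y_p\in\mathbb R^{n+1}$ collect the moments of orders $s,\dots,K$ of $g_p$, taken about its centroid if $s=2$. Then $y_p=F(u_p)$. We thus study

$$\Psi:V\times S^P\to\mathbb C^{(n+1)P},\qquad \Psi(F,u)=\big(F(u_1),\dots,F(u_P)\big).$$

This map is invariant under the action $(F,u)\mapsto(F\circ\mathbf O^{-1},\mathbf Ou)$ of $\mathrm O(n,\mathbb C)$.

**Proposition 1.** *If $u'$ is compatible, then $\Psi(F',u')=\Psi(F,u)$ for some real $F'\in V$. The converse holds if the real points $u'_p$ impose independent conditions on $V_{K+1}$.*

Range statements of this kind are classical [16], [17]. A short proof is given in Appendix B.

## III. Cramér–Rao Lower Bound for the View Directions

We use the inequalities

$$N_K\le M/2\le N_{K+1}, \tag{2}$$

the first of which is strict unless $(n,s)=(2,1)$. They are checked in Appendix A.

### A. Normal Deformations

For $n\ge3$, we set $J_k=\det(\nabla q,\nabla F_s,\dots,\nabla F_{K-3},\nabla F_k)$. We call $F$ *good* if it has the following properties.

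- **(G1)** The forms $F_k$ have no common zero other than $0$.
- **(G2)** The gradients of $q,F_s,\dots,F_{K-1}$ span $\mathbb C^n$ outside a subset of $\mathbb C^n$ of codimension at least two.
- **(G3)** A generic $x\in S$ is the only preimage of $F(x)$ in $S$.
- **(G4)** If $n\ge3$, then $J_{K-2}$ is squarefree, and each component of its zero set contains a point where $J_{K-1}=0\ne J_K$.

These properties are invariant under $\mathrm O(n,\mathbb C)$.

**Lemma 1.** *A generic $F$ is good. If $F$ and $F'$ are good and $F(S)=F'(S)$, then $F'=F\circ\mathbf O$ for some $\mathbf O\in\mathrm O(n,\mathbb C)$.*

Let $S^\circ\subset S$ be the set where the gradients in (G2) span. On it, $F$ is an immersion with the rank-two normal bundle

$$\mathcal N_x=\mathbb C^{n+1}/\mathrm dF_x(T_xS).$$

Each $G\in V$ defines a section $[G]$ of $\mathcal N$. We denote the space of these sections by $W$.

A *conormal field* is a rational section of the dual bundle, that is, a tuple $\nu=(\nu_s,\dots,\nu_K)$ for which $\sum_k\nu_k\nabla F_k(x)$ is proportional to $x$. It defines the space of functions $\nu W=\sum_k\nu_kV_k$. Up to a factor, there is exactly one nonzero conormal field $\nu^0$ whose last coordinate is zero.

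**Lemma 2.** *Assume (G2). Then $[G]=0$ if and only if $G_k(x)=\nabla F_k(x)\cdot\mathbf Ax$ for all $k$, with $\mathbf A$ antisymmetric. Moreover, $\dim W=M$ and $\dim\nu^0W=M-N_K$.*

Lemmas 1 and 2 are proved in Appendix C.

### B. Conormal Fields Along Hypersurfaces

Our main estimate says that a conormal field detects more than half of the deformations, even after restriction to a hypersurface through sufficiently many generic points.

**Proposition 2.** *Let $n\ge3$ and let $F$ be good. There is a dense Zariski-open set $\Omega\subset S^{P_*}$ with the following property.*

*Let $\Gamma_1,\dots,\Gamma_r$ be irreducible varieties that map dominantly to hypersurfaces $D_1,\dots,D_r$ of $S$. Assume that $\bigcup_i D_i$ contains all the points of some tuple in $\Omega$. Let $R=\prod_i\mathbb C(\Gamma_i)$ be the product of the function fields. If $\nu\in R^{n+1}$ satisfies $\nu_K=1$ and $\sum_k\nu_k\nabla F_k(x)\in Rx$, then*

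$$\dim_{\mathbb C}\sum_k\nu_kV_k\ge P_*,$$

*where the sum is taken in $R$.*

The proof is given in Appendix D. As a consequence, for $n\ge3$, every nonzero conormal field on $S$ satisfies

$$\dim\nu W\ge P_*. \tag{3}$$

If $\nu_K=0$, this follows from Lemma 2 and (2). Otherwise, we normalize $\nu_K=1$, choose a tuple of $\Omega$ at which $\nu$ is regular, and restrict $\nu$ to hypersurfaces through its points.

For $n=2$, we have $\dim\nu W\ge\min(N_K,M-N_K)=\lfloor M/2\rfloor$.

### C. The Cramér–Rao Lower Bound

**Lemma 3.** *Let $U$ be an $m$-dimensional space of sections of a rank-two bundle on a smooth irreducible complex variety. Assume that $\dim\nu U\ge\lfloor m/2\rfloor$ for every nonzero rational section $\nu$ of the dual bundle. Then vanishing at $\lfloor m/2\rfloor$ generic points imposes $2\lfloor m/2\rfloor$ independent conditions on $U$.*

The proof is given in Appendix E. The lemma applies to $W$. If $M$ is odd, the one remaining section does not vanish at a further generic point. Hence, for generic $(F,u)$,

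$$\operatorname{rank}\Big(W\to\bigoplus_{p=1}^P\mathcal N_{u_p}\Big)=\min(2P,M). \tag{4}$$

Suppose now that the moments of orders $s,\dots,L$, with $L\ge K$, are observed in Gaussian noise of known positive-definite covariance $\mathbf C$. The parameters are the forms and the directions. The Fisher information is $\mathbf J^{T}\mathbf C^{-1}\mathbf J$, where $\mathbf J$ is the Jacobian of the mean. The Cramér–Rao lower bound (CRLB) of a function of the parameters is finite exactly when its differential vanishes on $\ker\mathbf J$.

**Theorem 2.** *For $P\ge2$ and generic $(F,u)$, the CRLBs of all inner products $u_p\cdot u_l$ are finite if and only if $2P\ge M$.*

*Proof.* The kernel consists of the variations $G_k$ of the forms and $\xi_p\in T_{u_p}S$ of the directions such that

$$G_k(u_p)+\nabla F_k(u_p)\cdot\xi_p=0\quad\text{for all }k,p.$$

If $2P\ge M$, then (4) gives $[G]=0$. By Lemma 2, $\xi_p=-\mathbf Au_p$ with $\mathbf A$ antisymmetric, so the inner products are stationary.

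Let $2P<M$. Eliminating $G_k$ leaves at most $\max(P-N_k,0)$ conditions on $\xi$. Let $j$ be the number of orders with $N_k<P$. By (2), $j\le n+1$. If $j=0$, every $\xi$ is allowed. Otherwise, the $u_p$ span, and the allowed $\xi$ form a space of dimension at least

$$(n-1-j)P+N_s+\dots+N_{s+j-1}.$$

This is at least $n(n-1)$ for $j\le n-1$. It equals $\rho+M-N_K-P$ for $j=n$, and $\rho+M-2P$ for $j=n+1$. In each case it exceeds $\rho$. Some allowed $\xi$ is therefore not an infinitesimal rotation, and it changes an inner product. ∎

We also need to know that generic data have only generic preimages.

**Lemma 4.** *Let $2P\ge M$, and let $\mathcal G\subset V\times S^P$ be dense, Zariski-open, and invariant under $\mathrm O(n,\mathbb C)$. The fiber of $\Psi$ through a generic point is contained in $\mathcal G$ and is a finite union of orbits of dimension $\rho$.*

*Proof.* By (4), we may shrink $\mathcal G$ so that, on it, the $u_p$ span and $\dim\ker\mathrm d\Psi=\rho$. The image of $\Psi$ has dimension $\dim V+P(n-1)-\rho$.

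The nonspanning tuples have dimension at most $n-1+P(n-2)$. This is less than $P(n-1)-\rho$, because $P\ge N_2=\rho+n$. Every component of the complement of $\mathcal G$ that contains spanning tuples has generic orbits of dimension $\rho$. The complement of $\mathcal G$ thus has an image of smaller dimension, and generic fibers avoid it. Within such a fiber, the orbits are open, so they are finite in number. ∎

### D. Ambiguity at and Below the Threshold

*Proof of Theorem 1, Part 3.* Near a generic real point, $\Psi$ has constant rank. The kernel vector found in the proof of Theorem 2 is therefore tangent to a real curve in the fiber. The Gram matrix of the directions varies along this curve. By (2), tuples near $u$ impose independent conditions on $V_{K+1}$, so Proposition 1 shows that those on the curve are compatible. ∎

*Proof of Theorem 1, Part 2.* Finiteness follows from Lemma 4. For the ambiguity, we look for a real $F$ and a real $x\in S^\circ$ such that $F(x)=F(-x)$. Let $U\subset W$ consist of the sections that vanish at $x$, or equivalently at $-x$. Then $\dim U=M-2$.

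For $n\ge3$, at most $\lceil (n+1)/2\rceil\le n-1$ of the forms $F_k$ have odd degree. We choose them with a transversal common zero at a real point $x\in S^\circ$. The existence of such a point is an open condition, so $F$ can be taken good. By (3), $\dim\nu U\ge P_*-2=M/2-1$ for every $\nu\neq0$.

For $n=2$, we have $s=1$ and $M=8$. We take $F=(x_1,x_1x_2,0)$, which satisfies (G2), and $x=(0,1)$. If $\nu_3\ne0$, the cubics that vanish at $x$ give $\dim\nu U\ge3$. Moreover, a section annihilated by $\nu^0$ at $x$ can be corrected by a cubic so as to lie in $U$. Hence $\dim\nu^0U\ge3$ as well.

In both cases, Lemma 3 gives real points $u_1,\dots,u_{P-1}$ such that $\Psi$ is a submersion at the two points $(F,u_1,\dots,u_{P-1},\pm x)$. We may also assume that $u_1\cdot x\ne0$ and that both tuples impose independent conditions on $V_{K+1}$. The two points have the same image and different Gram matrices. All nearby data have a preimage near each of them, and Proposition 1 concludes the proof. ∎

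## IV. Uniqueness Above the Threshold

We now prove Part 1 of Theorem 1. It suffices to take $P=P_*$. Indeed, the first $P_*\ge N_K$ directions then determine $F$, and (G3) determines every further direction.

### A. Geometry of a Second Solution

Assume that uniqueness is not generic. Then the variety

$$\{(F,u,F',u'):\Psi(F,u)=\Psi(F',u')\}$$

has an irreducible component $Z$ that dominates the first factor and on which the two Gram matrices generically differ. We work at a generic point of $Z$. By Lemma 4, $F$ and $F'$ are good, and both tuples span and have pairwise nonparallel entries.

The group $\mathrm{SO}(n,\mathbb C)$ acts on the second factor and preserves $Z$, so

$$\dim Z\ge\dim V+P(n-1)+\rho. \tag{5}$$

Since generic fibers of $\Psi$ have dimension $\rho$, the variety $Z$ also dominates the second factor.

Let $\mathcal B$ be the closure of the image of $Z$ in $V\times V$. Near our point, $Z\to\mathcal B$ is a submersion. Its fiber is locally $\Gamma_1\times\dots\times\Gamma_P$, where $\Gamma_p$ is the component through $(u_p,u_p')$ of

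$$\{(x,x')\in S\times S:F(x)=F'(x')\}.$$

By (G1), the maps $F$ and $F'$ are finite, and so are the two projections of $\Gamma_p$ to $S$.

If some $\Gamma_p$ had dimension $n-1$, then $F(S)=F'(S)$. Lemma 1 and (G3) would make the tuples equivalent. Hence $\dim\Gamma_p\le n-2$ for all $p$. Let $a$ be the number of indices for which equality holds. From (5),

$$\dim\mathcal B\ge\dim V+\rho+2P-a. \tag{6}$$

Consider one of these $a$ indices. Along $\Gamma_p$, the map $(\xi,\xi')\mapsto\mathrm dF_x\xi-\mathrm dF'_{x'}\xi'$ has a kernel of dimension at least $n-2$, so its rank is at most $n$. There is thus a rational covector $\nu$ on $\Gamma_p$ that annihilates both tangent images. As our point is generic, we can take $\nu$ regular and nonzero at $(u_p,u'_p)$.

Every vector $(G,G')$ tangent to $\mathcal B$ lifts to $Z$ at all nearby points of the fiber. Differentiating the equation $F(x)=F'(x')$ gives

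$$\nu\cdot G(x)=\nu\cdot G'(x')\quad\text{on }\Gamma_p. \tag{7}$$

Let $\Lambda$ send $G\in V$ to the collection of functions $\nu\cdot G$ on these $a$ varieties. The tangent vectors with $G'=0$ form a space of dimension at least $\dim\mathcal B-\dim V$, and they lie in $\ker\Lambda$ by (7). With (6), this yields

$$\operatorname{rank}\Lambda\le M-2P+a. \tag{8}$$

On the other hand, (4) shows that any $P-1$ of the points impose independent conditions. Evaluation at the points $u_p$ therefore gives $\operatorname{rank}\Lambda\ge\min(a,P-1)$. Since $M<2P$, the only remaining possibility is

$$M=2P-1,\qquad a=P,\qquad\operatorname{rank}\Lambda=P-1. \tag{9}$$

This already proves the theorem when $M$ is even.

### B. Dimension Three and Higher

Under (9), there are multiples $\omega_p$ of $\nu(u_p,u'_p)$, not all zero, such that

$$\sum_p\omega_p\cdot G(u_p)=0\quad\text{for all }G\in V. \tag{10}$$

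By (4), a family of conormal vectors with this property is unique up to scale. In particular, it depends only on $(F,u)$.

The last coordinates $\omega_{p,K}$ cannot all vanish. Indeed, $\dim\nu^0W=M-N_K\ge P$, so $P$ generic points impose independent conditions on $\nu^0W$. If $\omega_{p,K}$ vanished generically for one $p$, permuting the points would show that it vanishes for all $p$. Hence

$$\omega_{p,K}\ne0\quad\text{for every }p. \tag{11}$$

We may therefore normalize $\nu_K=1$ on every $\Gamma_p$. The image of $\Gamma_p$ in $S$ is a hypersurface through $u_p$. For $n\ge3$, Proposition 2 gives $\operatorname{rank}\Lambda\ge P$, which contradicts (9).

### C. Six Shifted Views in the Plane

It remains to treat $n=2$ and $s=2$, where $\dim V=12$ and $P=6$. Equations (10) and (11) still hold. Since $Z$ dominates the second factor, the vector $G'$ in (7) is arbitrary. Thus (10) also holds with $u'$ in place of $u$.

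Let $V_k(u)\subset\mathbb C^6$ be the space of values of $V_k$ at $u$. Then $V_4(u)$ is a hyperplane, so the vector $(\omega_{p,4})_p$ depends only on $u$, up to scale.

We fix a generic $u$ and let $Y$ be the component, through our point, of the set of tuples $u'$ that occur with $u$ in $Z$. We write $u'_p=(\cos\theta_p,\sin\theta_p)$ with $\theta_p\in\mathbb C$, and $w_p=\mathrm e^{2\mathrm i\theta_p}$. The $w_p$ are distinct and satisfy

$$\sum_p\omega_{p,4}\,w_p^j=0,\qquad j=\pm1,\pm2.$$

By (11) and the Vandermonde determinant, these four equations have independent differentials. Hence $\dim Y\le2$.

Let $c_k$ be the codimension of $V_k(u)\cap V_k(u')$ in $V_k(u)$, for generic $u'\in Y$. The pairs $(F,F')$ above $(u,u')$ have dimension at most $12-c_2-c_3$. By (5),

$$1+c_2+c_3\le\dim Y\le2. \tag{12}$$

Thus $c_k=0$ for $k=2$ or $k=3$.

For such a $k$, a linear automorphism of $\operatorname{Sym}^k\mathbb C^2$ sends $u_p^k$ to $(u'_p)^k$ for all $p$. A rational normal curve of degree $k$ is determined by $k+3\le6$ of its points [14], so this automorphism preserves the curve of $k$th powers. It follows that

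$$u'_p=\lambda_p\mathbf Au_p,\qquad\lambda_p^k=1,\qquad\mathbf A\in\mathrm{GL}(2,\mathbb C).$$

The equations $q(\mathbf Au_p)=\lambda_p^{-2}$ leave finitely many choices for $q\circ\mathbf A$. Hence $\dim Y=1$, and (12) gives $c_2=c_3=0$.

Taking $k=2$, we find that $\mathbf A$ is orthogonal and $\lambda_p=\pm1$. Since $c_3=0$, multiplication by $(\lambda_p)_p$ preserves $V_3(u)$. The cubic that vanishes at three given points is unique up to scale and is nonzero at the other three. Therefore any three of the $\lambda_p$ coincide, and $u'=\pm\mathbf Au$. This contradiction completes the proof of Theorem 1. ∎

## V. Conclusion

We determined the number of Radon projections needed to recover unknown view directions, in every dimension and both with and without unknown shifts. The CRLB becomes finite at $2P\ge M$, and the solution becomes generically unique at $2P>M$. Moments of order at most $n+s$ attain these thresholds, and knowledge of the entire projections does not lower them. The results concern generic objects and directions. Symmetric objects or special directions may remain ambiguous with more views.

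## Appendix

### A. Inequalities Between Dimensions

For $n=2$, the triple $(N_K,M,N_{K+1})$ is $(4,8,5)$ or $(5,11,6)$, which gives (2). Let $n\ge3$. Pascal's rule gives

$$M=2N_K+\frac snN_K-c,\qquad c=\binom{n+s-1}{n}+\rho,\qquad 4\le c\le s(1+\rho).$$

We have $N_K/n\ge\frac1n\binom{2n}{n-1}>1+\rho$, so $M>2N_K$. Also, $N_{K+1}/N_K=1+\frac{n-1}{K+1}\ge1+\frac s{2n}$. This proves (2).

For Appendix D, we set $\eta=\binom{K+n-6}{n-3}$ if $K\ge5$, and $\eta=0$ if $K=4$. We also set

$$e=P_*-N_K,\qquad\beta=N_{K-2}-N_{K-3}-1+\eta.$$

We claim that

$$n+N_{K-3}+N_{K-1}\le P_*, \tag{13}$$

$$\eta\le N_{K-3}-N_{K-4},\qquad e\le\beta\le N_{K-1}-N_{K-2}-1. \tag{14}$$

For $n=3$, (13) reads $16\le16$ or $24\le25$. For $n\ge4$, it follows from

$$\frac{N_K-N_{K-1}}{N_{K-1}}=\frac{n-1}K\ge\frac12,\qquad\frac{N_{K-3}}{N_{K-1}}\le\frac{n+1}{4n-2}\le\frac5{14},\qquad N_{K-1}\ge N_4\ge7n.$$

The first and last inequalities in (14) follow from $N_k-N_{k-1}=\binom{k+n-2}{n-2}$ and Pascal's rule. For the remaining one, we note that $e\le\frac s{2n}N_K-1$, while

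$$\frac{N_{K-2}-N_{K-3}}{N_K}=\frac{(n-1)K(K-1)}{(K+n-1)(K+n-2)(K+n-3)}.$$

For $s=1$, this ratio is at least $\frac1{2n}$ because $n^2-3n+2\ge0$. For $s=2$, it is at least $\frac1n$ when $n^2-6n-1\ge0$, that is, when $n\ge7$. For $s=2$ and $n=3,4,5,6$, the pairs $(e,\beta)$ are $(4,4)$, $(16,18)$, $(59,70)$, and $(204,265)$.

### B. Proof of Proposition 1

Necessity follows by taking moments. For the converse, we first center the data if $s=2$. For every $k$, some real form of degree $k$ takes the $k$th moment of $g_p$ as its value at $u'_p$, for all $p$. This is clear for $k<s$, assumed for $s\le k\le K$, and follows by interpolation for $k>K$.

We choose $f_0\in C_c^\infty$ with these moment forms for $k\le P-2$. The moments of $g_p-\mathcal R_{u'_p}f_0$ then vanish up to order $P-2$. This function is therefore the $(P-1)$th derivative of some $h_p\in C_c^\infty(\mathbb R)$. We choose $\phi_p\in C_c^\infty(\mathbb R^n)$ with $\mathcal R_{u'_p}\phi_p=h_p$.

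The $u'_p$ are pairwise nonparallel, so there are real forms $Q_p$ of degree $P-1$ with $Q_p(u'_l)=\delta_{pl}$. Since $\mathcal R_v(Q_p(\partial)\phi)=Q_p(v)(\mathcal R_v\phi)^{(P-1)}$, the object

$$f'=f_0+\sum_pQ_p(\partial)\phi_p$$

has the required projections. ∎

### C. Proofs of Lemmas 1 and 2

*Genericity.* Property (G1) holds for $n+1$ generic forms in $n$ variables. At a fixed $x\ne0$, the gradients $\nabla F_k(x)$ are arbitrary vectors. Failure to span in (G2) is then a condition of codimension two on $F$, and counting dimensions in the incidence variety gives (G2).

For nonparallel $x,x'\in S$, the equation $F(x)=F(x')$ imposes $n+1$ independent conditions on $F$. For generic $F$, such pairs thus have dimension at most $n-3$. The equation $F(x)=F(-x)$ forces the odd forms to vanish at $x$. This gives (G3).

For (G4), we write $J_k=\zeta\cdot\nabla F_k$, where $\zeta$ is the cross product of the first $n-1$ gradients. By the same incidence count, $\zeta$ vanishes in codimension at least two. For $k\ge2$, the linear system $\{\zeta\cdot\nabla G:G\in V_k\}$ has no base point where $\zeta\ne0$. There, it defines the map $[x]\mapsto[x^{k-1}\zeta(x)]$, which has finite fibers.

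Bertini's theorem makes $J_{K-2}$ squarefree. Each component of its projective zero set has positive dimension. A generic $J_{K-1}$ therefore vanishes on that component at a point where $\zeta\ne0$. A generic $J_K$ is nonzero at the finitely many points so chosen.

*Equal images.* By (G1) and (G3), $F:S\to F(S)$ is finite and birational, so it is the normalization. Hence $F'=F\circ\psi$ for a morphism $\psi:S\to S$. Property (G1) gives $|x|\le C\max_k|F_k(x)|^{1/k}$, and therefore $|\psi(x)|\le C'|x|$.

A polynomial function of linear growth on $S$ is affine. Indeed, the top form of a representative of least degree is not divisible by $q$, so it is nonzero at some point at infinity of $S$. Thus $\psi$ is affine. The parities of the forms and (G3) give $\psi(-x)=-\psi(x)$. So $\psi$ is linear, and it is orthogonal because it preserves $S$. This proves Lemma 1. ∎

*Normal deformations.* The identity $\nu^0\cdot G=0$ means that the system

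$$x\cdot\xi=0,\qquad\nabla F_k(x)\cdot\xi=G_k(x),\quad s\le k\le K-1,$$

is solvable on $S^\circ$. By homogeneity and continuity, it is solvable wherever its matrix has rank $n$. Its unique solution $\xi(x)$ is regular there and homogeneous of degree one. By (G2) and Hartogs' theorem, it extends to $\mathbb C^n$. Hence $\xi=\mathbf Ax$, and $\mathbf A$ is antisymmetric.

Conversely, distinct antisymmetric matrices give distinct such tuples $(G_s,\dots,G_{K-1})$. Thus $\dim\nu^0W=\dim V-N_K-\rho$. The identity $[G]=0$ adds exactly the equation for $k=K$, which proves Lemma 2. ∎

### D. Proof of Proposition 2

*The set $\Omega$.* Consider the forms

$$B(J_K+\ell J_{K-1})+AJ_{K-2},\qquad \ell\in V_1,\quad B\in V_{K-3}\setminus\{0\},\quad A\in V_{K-1}. \tag{15}$$

By (G4), $J_{K-2}$ is coprime to $J_K+\ell J_{K-1}$. Its degree is at least $K-2$, so it does not divide $B$. Hence no form in (15) is zero.

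By (13), their zero sets make up a family of dimension at most $P_*-1$. The tuples that lie on a common member have dimension at most $P_*-1+P_*(n-2)<\dim S^{P_*}$. We remove their closure, together with the tuples that lie on a nonzero form of degree $K$. What remains is $\Omega$, which is nonempty because $P_*\ge N_K$.

Let $\Theta$ be the reduced homogeneous equation of the cone over $\bigcup_iD_i$, and let $\delta=\deg\Theta$. A form is zero in $R$ exactly when $\Theta$ divides it. By the choice of $\Omega$, we have $\delta\ge K+1$. In particular, $V_k$ embeds in $R$ for $k\le K$.

*A bound on denominators.* Let $j\in\{1,2\}$ and $h=\nu_{K-j}$. We call a form $B$ a *denominator* if $hB=A$ in $R$ for some form $A$ of degree $\deg B+j$. Let $I$ be the space of denominators of degree $K-j$. Then

$$\dim(V_K+hV_{K-j})\ge N_K+N_{K-j}-\dim I.$$

By (14), it suffices to prove that

$$N_{K-j}-\dim I\ge\beta\quad\text{for }j=1\text{ or }j=2. \tag{16}$$

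This is clear if $I=0$. Otherwise, let $B$ be a nonzero denominator of least degree $b$, with $hB=A$. For $G\in I$ with $hG=H$, we have

$$BH-AG=\Theta T,\qquad T\in V_{b+K-\delta}.$$

The map $G\mapsto T$ is linear.

To bound its kernel, we divide $A$ and $B$ by their greatest common divisor to obtain $A'$ and $B'$. If $T=0$, then $G=B'G_1$ and $H=A'G_1$, with $(hB'-A')G_1=0$ in $R$. Let $\Theta'$ be the reduced equation of the cones over those $D_i$ for which $hB'\ne A'$ on $\Gamma_i$. Then $\Theta'$ divides $G_1$, so $G$ is a multiple of $B'\Theta'$. This last form is itself a denominator and has degree at least $b$. Therefore

$$\dim I\le N_{K-j-b}+\dim\{T\in V_{b+K-\delta}:\Theta T\in(A,B)\}. \tag{17}$$

*Case 1: $\nu_{K-1}$ is not a linear form in $R$.* We take $j=1$, so that $b\ge1$. By (17) and the convexity of $(N_k)_{k\ge0}$,

$$\dim I\le N_{K-1-b}+N_{b-1}\le N_{K-2}+1.$$

Now (14) gives (16).

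*Case 2: $\nu_{K-1}=\ell\in V_1$.* We take $j=2$. We must show that

$$\dim I\le N_{K-3}+1-\eta. \tag{18}$$

The conormal relation gives $J_K+\ell J_{K-1}+hJ_{K-2}=0$ in $R$. If $b\le K-3$, there is a nonzero denominator of degree $K-3$. A form (15) then vanishes on all the $D_i$, which the choice of $\Omega$ excludes. Thus $b=K-2$, and any nonzero element of $I$ can serve as $B$.

If $K=4$ or $\delta\ge K+2$, then (17) and (14) give (18). We therefore assume that $K\ge5$ and $\delta=K+1$.

Let $E$ be the product of the irreducible factors of $\Theta$ that divide every element of $I$. If $\deg E\ge2$, then $\dim I\le N_{K-4}$, and (18) holds. Otherwise, we choose $B\in I$ divisible by no other factor of $\Theta$.

We claim that $\Theta\notin(A,B)$. Suppose that $\Theta=BH-AG$, with $G\in V_1$ and $H\in V_3$. Then $B(H-hG)=0$ in $R$, and hence $E(H-hG)=0$. If $G\ne0$, then $EG$ is a denominator of degree at most $2<b$. If $G=0$, then $EH$ vanishes in $R$ and has degree less than $\delta$, so $H=0$ and $\Theta=0$. Both conclusions are impossible.

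The ideal $\{T:\Theta T\in(A,B)\}$ is thus the annihilator of a nonzero element of $\mathbb C[x]/(A,B)$. It lies in a homogeneous associated prime $\mathfrak p$ of $(A,B)$. The quotient of a polynomial ring by two elements has projective dimension at most two, so $\mathfrak p$ has height at most two by the Auslander–Buchsbaum formula [15].

By Noether normalization, $\mathbb C[x]/\mathfrak p$ contains a polynomial ring in $n-2$ linear forms. Its part of degree $K-3$ has dimension at least $\binom{K+n-6}{n-3}=\eta$. The last term in (17) is therefore at most $N_{K-3}-\eta$, which gives (18). ∎

### E. Proof of Lemma 3

Suppose that the conclusion fails. Let $t<\lfloor m/2\rfloor$ be the largest number of generic points that impose independent conditions. For generic $x=(x_1,\dots,x_t)$, the space $U_x$ of sections that vanish at these points has dimension $m-2t\ge2$.

By the maximality of $t$, we have $\sigma\wedge\sigma'=0$ for all $\sigma,\sigma'\in U_x$. Some nonzero rational covector $\nu$ therefore annihilates $U_x$. We show that $\dim\nu U\le t$, contrary to the hypothesis. This is immediate if $t=0$, so we assume that $t\ge1$.

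*Step 1: each derivative $\mathrm d\sigma(x_i)$, with $\sigma\in U_x$, has rank at most one.* The pairs $(\sigma,x)$ form a vector bundle over an irreducible base. If rank two occurs, then by symmetry it occurs at all the $x_i$ for a generic pair. By the implicit function theorem, the map $(\sigma,x)\mapsto\sigma$ then dominates $U$.

On the dense open set where $U$ generates the bundle, a generic element of $U$ vanishes in codimension at least two. However, $U_x$ consists of the multiples of one section by a space of rational functions of dimension at least two. Its generic element thus vanishes on a hypersurface of that open set. This is a contradiction.

*Step 2: the images of these derivatives span exactly one line.* A linear space of maps of rank at most one has a common image line or a common kernel hyperplane. If there were no common image line, two sections would have derivatives $\lambda\otimes w$ and $\lambda\otimes w'$, with $\lambda\ne0$ and $w\wedge w'\ne0$. Their wedge product would have the nonzero quadratic term $\lambda^2\,w\wedge w'$, which is impossible.

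Next, we move $x_i$ with velocity $v$ while keeping the other points fixed. For any holomorphic family $\sigma(\varepsilon)\in U_{x(\varepsilon)}$, we have

$$\dot\sigma(x_i)=-\mathrm d\sigma(x_i)v,\qquad\dot\sigma(x_l)=0\quad(l\ne i). \tag{19}$$

If all the derivatives vanished for generic $x$, then $\dot\sigma\in U_x$ would always hold. The space $U_x$ would be locally independent of $x_i$, and its elements would vanish identically. Hence the derivatives are not all zero.

*Step 3: additional sections in the kernel of $\nu$.* By Step 2, we can choose $v$ and independent $\sigma_1,\sigma_2\in U_x$ with $\mathrm d\sigma_1(x_i)v\ne0$ and $\mathrm d\sigma_2(x_i)v=0$. We extend both sections to families as in (19). Then $\dot\sigma_2\in U_x$, so differentiating $\sigma_1\wedge\sigma_2=0$ gives $\dot\sigma_1\wedge\sigma_2=0$.

The section $\dot\sigma_1$ is therefore annihilated by $\nu$. It is nonzero at $x_i$ and zero at every other $x_l$. Taking $i=1,\dots,t$ gives $t$ such sections, which are independent modulo $U_x$. The kernel of $\nu$ on $U$ thus has dimension at least $m-t$, so $\dim\nu U\le t$. ∎
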